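\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cov}{cov}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Nstar}{\N^*}
\newcommand{\pfin}[1]{{\mathcal P}(#1)/\mathrm{fin}}
\newcommand{\res}{{\restriction}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Tie-sets and autohomeomorphisms of $\omega_1^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An autohomeomorphism of the \v Cech--Stone remainder $\kappa^*$ of a
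discrete space is trivial if it comes from a bijection between cofinite
sets. We prove in ZFC that if $\omega_1^*$ has a non-trivial
autohomeomorphism, then so does $\Nstar$. This answers a question of
Po\'or and Zhang. The main step builds an involution of $\Nstar$ like
the one attached to a symmetric tie-point, with a closed set in place
of the point. We also show that the least $\kappa$ for which $\kappa^*$
has a non-trivial autohomeomorphism can only be $\omega$ or an
inaccessible cardinal. As an application, the Open Coloring Axiom alone
makes all autohomeomorphisms of $\kappa^*$ trivial for $\kappa$ below
the first inaccessible.
\end{abstract}

\maketitle

\section{Introduction}

For an infinite discrete space $X$, let $X^*=\beta X\setminus X$. An
autohomeomorphism of $X^*$, or equivalently an automorphism of
$\pfin X$, is called \emph{trivial} when it is induced by a bijection
between two cofinite subsets of $X$. Let us call an infinite cardinal
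$\kappa$ \emph{rigid} if $\kappa^*$ has only trivial
autohomeomorphisms. An autohomeomorphism of a clopen set can be
extended by the identity, so the rigid cardinals form an initial
segment of the infinite cardinals. We are interested in where this
segment can end. Inaccessible will mean uncountable, regular and strong
limit.

Rudin \cite{Rudin} showed that $\omega$ is not rigid under CH, and
Shelah \cite{Shelah} showed that it is consistently rigid.
Veli\v ckovi\'c \cite{Vel} proved that Todor\v cevi\'c's Open Coloring
Axiom (OCA) together with $\mathrm{MA}_{\aleph_1}$ makes both $\omega$
and $\omega_1$ rigid. For $\omega$, OCA alone suffices, by De Bondt,
Farah and Vignati \cite{DFV}. Results of Shelah and Stepr\=ans
\cite{SS16} and of Larson and McKenney \cite{LM} combine to show that
if $\omega_1$ is rigid, then so is every infinite cardinal below the
first inaccessible. Po\'or and Zhang \cite{PZ} recently obtained, from
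an inaccessible, a model of $\mathrm{OCA}+\mathrm{MA}_{\aleph_1}$ in
which the first inaccessible is not rigid.

The step from $\omega$ to $\omega_1$ has so far required an extra
axiom, namely $\mathrm{MA}_{\aleph_1}$ in \cite{Vel}, or a fragment of
it such as $\cov(\mathcal M)>\aleph_1$ in \cite{LM}. There is a real
obstacle here, since it is consistent that an automorphism of
$\pfin{\omega_1}$ is trivial on every countable set without being
trivial \cite{SS18}. Po\'or and Zhang \cite[Question 5.2]{PZ} ask
whether it is consistent that $\omega$ is rigid and $\omega_1$ is not.
The answer is no.

\begin{theorem}\label{main}
If every autohomeomorphism of $\Nstar$ is trivial, then every
autohomeomorphism of $\omega_1^*$ is trivial.
\end{theorem}

With \cite{DFV}, this removes Martin's Axiom from the remaining half of
Veli\v ckovi\'c's theorem.

\begin{corollary}
OCA implies that every automorphism of $\pfin{\omega_1}$ is trivial.
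\end{corollary}

The method applies at all cardinals.

\begin{theorem}\label{two}
The least infinite cardinal $\kappa$ such that $\kappa^*$ has a
non-trivial autohomeomorphism, if there is one, is either $\omega$ or
inaccessible.
\end{theorem}

Both cases occur, by \cite{Rudin} and \cite{PZ}. Below the first
inaccessible, Theorem \ref{two} could also be deduced from Theorem
\ref{main} and \cite{LM,SS16}. We give a direct proof which needs no
such bound. Together with the model of \cite{PZ} it yields an exact
consistency strength.

\begin{corollary}
The statement that $\omega$ is rigid while some larger cardinal is not
is equiconsistent with the existence of an inaccessible cardinal.
\end{corollary}

The idea for Theorem \ref{main} comes from the work of Dow and Shelah
\cite{DS}. They call $x$ a symmetric tie-point of a space if the space
is the union of closed sets $A$ and $B$ which meet only at $x$, both
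accumulate at $x$, and are exchanged by an involution. In their
analysis such an involution of $\Nstar$ is described by a mod finite
increasing chain of pairings of integers. The smaller and the larger
members of the pairs cannot be separated, and so no single function
induces the involution. We show that a chain of pairings of this kind
can be extracted from any automorphism of $\pfin{\omega_1}$ which is
trivial on countable sets but not trivial. The resulting sets $A$ and
$B$ need not cover $\Nstar$, and they are tied along a closed set which
need not be a point, but this does no harm.

Some other ingredients also have precedents. The construction of a
non-trivial involution from a $P$-point of character $\aleph_1$ is
usually credited to Baumgartner, and non-trivial automorphisms are
obtained from other combinatorial hypotheses at $\aleph_1$ in
\cite{SS15,BD}. Cutting $\omega_1$ into countably many pieces, so that
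a set which is finite on each piece is countable, is familiar from
\cite{BF,CDHV}. The closest earlier argument is that of Larson and
McKenney \cite[\S4]{LM}. They guess a global function from a countable
separating family, and its errors give pairs of reals which Borel sets
fail to separate. Here we push the errors down to pairs of integers
(Lemmas \ref{power} and \ref{system}). Then, in place of an axiom which
excludes these pairs, we use them to build the involution (Lemmas
\ref{ideal} and \ref{tower}).

We now fix notation. Throughout, $X$ and $Y$ are infinite sets and
\[
\Phi:\pfin X\longrightarrow\pfin Y
\]
is an isomorphism. For $E\subseteq X$ and $W\subseteq Y$ we write
$\Phi(E)$ and $\Phi^{-1}(W)$ for chosen representatives of the
corresponding classes. The symbols $=^*$ and $\subseteq^*$ and the word
``almost'' allow finitely many exceptions.

A function $f:Z\to Y$ \emph{induces} $\Phi$ on $Z\subseteq X$ if $f$ is
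1-to-1 on a cofinite subset of $Z$ and $\Phi(E)=^*f[E]$ for all
$E\subseteq Z$. If there is such a function, we say that $Z$ is
\emph{trivial} and we fix one, $f_Z$. Subsets of trivial sets are
trivial, and $|\Phi(Z)|=|Z|$ for each infinite trivial $Z$. We say that
$\Phi$ is \emph{trivial} if $X$ is trivial, and \emph{countably
trivial} if every countable subset of $X$ is trivial.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item If two functions $u,v$ on an infinite set differ at every point,
then $u[D]\cap v[D]=\emptyset$ for some infinite $D$.
\item Any two functions which induce $\Phi$ on the same set are almost
equal.
\item If $f$ induces $\Phi$ on $Z$ and $E\subseteq X$, then for almost
all $x\in Z$ we have $x\in E$ if and only if $f(x)\in\Phi(E)$. In
particular, if $Z$ is disjoint from $\Phi^{-1}(W)$, then $f(x)\notin W$
for almost all $x\in Z$.
\item If $\theta$ is an infinite cardinal, $h:X\to\theta$, and
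$W\subseteq Y$ is almost disjoint from $\Phi(h^{-1}(i))$ for each
$i<\theta$, then $|\Phi^{-1}(W)|\leq\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass to a countably infinite set on which each of $u,v$ is
constant or 1-to-1. If one of them is constant, this set works.
Otherwise choose the points of $D$ one at a time, noting that each
choice excludes at most two other points. Item (2) follows from (1).
Item (3) holds because $f$ is finite-to-1,
$f[Z\cap E]\subseteq^*\Phi(E)$, and $f[Z\setminus E]$ is almost
disjoint from $\Phi(E)$. In (4), the set $\Phi^{-1}(W)$ meets each
fiber of $h$ in a finite set.
\end{proof}

The only outside result needed for the two theorems is due to
Chodounsk\'y, Dow, Hart and de Vries.

\begin{proposition}[\cite{CDHV}]\label{cdhv}
If $\Nstar$ and $\omega_1^*$ are homeomorphic, then $\Nstar$ has a
non-trivial autohomeomorphism.
\end{proposition}

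\begin{corollary}\label{ctble}
If $\omega$ is rigid, then $\Phi$ is countably trivial.
\end{corollary}

\begin{proof}
Let $Z\subseteq X$ be countably infinite. If $\Phi(Z)$ had a subset $W$
of size $\aleph_1$, then $\Phi^{-1}(W)$ would be countably infinite,
contrary to Proposition \ref{cdhv}. So $\Phi(Z)$ is countably infinite.
Once $Z$ and $\Phi(Z)$ are identified with $\N$, the restriction of
$\Phi$ is an automorphism of $\pfin\N$, and it is trivial by
assumption.
\end{proof}

For the rest of this section, assume that $\Phi$ is countably trivial.
By definition $\Phi$ acts on sets, that is, on functions with two
values. We will measure how far it is from trivial by asking on which
other functions it acts.

\begin{definition}
A \emph{transport} of a function $h:X\to S$ is a function $h':Y\to S$
such that
\begin{equation}\label{transport}
h'\circ f_Z=^*h\res Z
\end{equation}
for every countable $Z\subseteq X$. A cardinal $\theta$ is \emph{good}
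if every function on $X$ with at most $\theta$ values has a transport.
\end{definition}

By Lemma \ref{basic}(2), the choice of the functions $f_Z$ does not
matter. Also, a transport satisfies \eqref{transport} for every trivial
$Z$, since a failure would be visible on a countable subset of $Z$.

\begin{lemma}\label{good}
\leavevmode
\begin{enumerate}
\item Every finite cardinal is good.
\item If $h'$ is a transport of $h:X\to S$, then
$\Phi(h^{-1}[C])=^*(h')^{-1}[C]$ for every $C\subseteq S$.
\item If an infinite cardinal $\theta$ is good, then every subset of
$X$ of size at most $\theta$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ has finitely many values, partition $Y$ into sets almost equal
to the sets $\Phi(h^{-1}(s))$. By Lemma \ref{basic}(3), this partition
defines a transport. This proves (1).

For (2), suppose that $W=\Phi(h^{-1}[C])\sd(h')^{-1}[C]$ is infinite,
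and take a countably infinite $Z\subseteq\Phi^{-1}(W)$. For almost all
$x\in Z$ we have $f_Z(x)\in W$, and also
\[
f_Z(x)\in\Phi(h^{-1}[C])\iff h(x)\in C\iff h'(f_Z(x))\in C.
\]
This is a contradiction.

For (3), let $T\subseteq X$ have size at most $\theta$. Choose
$h:X\to\theta$ which is 1-to-1 on $T$, and let $h'$ be a transport of
$h$. By (2), the set $T'=\Phi(T)\cap(h')^{-1}[h[T]]$ is almost equal to
$\Phi(T)$. Define $g:T'\to T$ by $h(g(y))=h'(y)$. Applying (2) to
$C=h[E]$ gives
\[
\Phi(E)=^*g^{-1}[E]\qquad\text{for all }E\subseteq T.
\]
It follows that all fibers of $g$ are finite and that only finitely
many are empty. Moreover, only finitely many have more than one point.
Otherwise a set consisting of one point from each such fiber would be a
subset of $T'$ which is not almost equal to any $g^{-1}[E]$. Hence $g$
restricts to a bijection between cofinite subsets of $T'$ and $T$. Its
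inverse, extended arbitrarily to $T$, induces $\Phi$ on $T$.
\end{proof}

If a function has no transport, then every candidate for one makes many
errors.

\begin{lemma}\label{errors}
Let $\lambda$ be an infinite cardinal such that all subsets of $X$ of
size at most $\lambda$ are trivial. Suppose that $h:X\to S$ has no
transport, and let $g:Y\to S$ be arbitrary. Then there are pairwise
disjoint countably infinite sets $Z_\alpha\subseteq X$
$(\alpha<\lambda^+)$, and functions $f_\alpha$ inducing $\Phi$ on
$Z_\alpha$, such that
\[
g(f_\alpha(x))\neq h(x)\qquad\text{for every }x\in Z_\alpha .
\]
\end{lemma}

\begin{proof}
We choose the sets by recursion. At stage $\alpha<\lambda^+$, the set
$T=\bigcup_{\gamma<\alpha}Z_\gamma$ is trivial. Let $T_0$ be a cofinite
subset of $T$ on which $f_T$ is 1-to-1. Define $h':Y\to S$ by
$h'(f_T(x))=h(x)$ for $x\in T_0$, and $h'=g$ off $f_T[T_0]$. Since $h'$
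is not a transport, there is a countable $Z$ such that
$h'(f_Z(x))\neq h(x)$ for infinitely many $x\in Z$. By Lemma
\ref{basic}(2), only finitely many of these $x$ lie in $T$. By Lemma
\ref{basic}(3), $h'(f_Z(x))=g(f_Z(x))$ for almost all
$x\in Z\setminus T$. Therefore
$Z_\alpha=\{x\in Z\setminus T: g(f_Z(x))\neq h(x)\}$ is infinite, and
we put $f_\alpha=f_Z\res Z_\alpha$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In view of Corollary \ref{ctble}, it is enough to prove the following.
We write $\fix(F)$ for the set of fixed points of $F$.

\begin{theorem}\label{tie}
Suppose that $|X|\leq2^{\aleph_0}$ and that $\Phi$ is countably trivial
but not trivial. Then $\Nstar$ has a non-trivial autohomeomorphism $F$
with $F\circ F=\mathrm{id}$. Moreover, there are closed sets
$A,B\subseteq\Nstar$ with $F[A]=B$ such that $A\cap B$ is non-empty, is
nowhere dense in $A\cup B$, and equals $\fix(F)\cap(A\cup B)$.
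\end{theorem}

The set $A\cap B$ is the tie-set of the title. We begin by showing that
the failure of triviality is already witnessed by a function into $\N$.

\begin{lemma}\label{power}
Let $\Phi$ be countably trivial. If an infinite cardinal $\theta$ is
good, then $2^\theta$ is good.
\end{lemma}

\begin{proof}
Suppose that $h:X\to\mathcal P(\theta)$ has no transport. For
$i<\theta$ let $E_i=\{x\in X:i\in h(x)\}$, and define
$g:Y\to\mathcal P(\theta)$ by
\[
g(y)=\{i<\theta:y\in\Phi(E_i)\}.
\]
By Lemma \ref{good}(3), we may apply Lemma \ref{errors} with
$\lambda=\theta$. Let $Z_\alpha$ and $f_\alpha$ $(\alpha<\theta^+)$ be
the result. We record where each error occurs. For $x\in Z_\alpha$, let
\[
\ell(x)=\min\bigl(h(x)\sd g(f_\alpha(x))\bigr),
\]
and let $\ell(x)=0$ for all other $x\in X$. Since $\theta$ is good,
$\ell:X\to\theta$ has a transport $\ell'$. Put
\[
E=\{x\in X:\ell(x)\in h(x)\},\qquad
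E'=\{y\in Y:\ell'(y)\in g(y)\}.
\]
For each $i<\theta$ we have $E\cap\ell^{-1}(i)=E_i\cap\ell^{-1}(i)$,
and $\Phi(\ell^{-1}(i))=^*(\ell')^{-1}(i)$ by Lemma \ref{good}(2).
Hence
\[
\Phi(E)\cap(\ell')^{-1}(i)=^*\Phi(E_i)\cap(\ell')^{-1}(i)
=E'\cap(\ell')^{-1}(i).
\]
So $W=\Phi(E)\sd E'$ is almost disjoint from every
$\Phi(\ell^{-1}(i))$, and $|\Phi^{-1}(W)|\leq\theta$ by Lemma
\ref{basic}(4).

Choose $\alpha$ so that $Z_\alpha$ is disjoint from $\Phi^{-1}(W)$. For
almost all $x\in Z_\alpha$, the point $y=f_\alpha(x)$ satisfies
$\ell'(y)=\ell(x)$ and
\[
x\in E\iff y\in\Phi(E)\iff y\in E'.
\]
For such an $x$, the ordinal $\ell(x)$ belongs to $h(x)$ if and only if
it belongs to $g(f_\alpha(x))$. This contradicts the definition of
$\ell(x)$.
\end{proof}

From now on a \emph{pair} is a two-element subset of $\N$, and a
\emph{matching} is a family of pairwise disjoint pairs. A set
$b\subseteq\N$ \emph{splits} a pair $e$ if $|b\cap e|=1$.

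\begin{definition}
An \emph{unsplit system} is a family
$\{G_{\alpha,\beta}:\alpha<\beta<\omega_1\}$ of infinite sets of pairs
with the following properties.
\begin{itemize}
\item[(S1)] For all $\alpha<\beta$, each integer lies in only finitely
many members of $G_{\alpha,\beta}$.
\item[(S2)] If $\alpha'\leq\alpha<\beta\leq\beta'$, then
$G_{\alpha,\beta}\subseteq^*G_{\alpha',\beta'}$.
\item[(S3)] For each $b\subseteq\N$ there is an $\alpha$ such that, for
every $\beta>\alpha$, the set $b$ splits only finitely many members of
$G_{\alpha,\beta}$.
\end{itemize}
\end{definition}

By (S2), if $\alpha$ works for $b$ in (S3), then so does every larger
countable ordinal.

\begin{lemma}\label{system}
If $\Phi$ is countably trivial and $\aleph_0$ is not good, then there
is an unsplit system.
\end{lemma}

\begin{proof}
Let $h:X\to\N$ have no transport. The sets $V_n=\Phi(h^{-1}(n))$ are
pairwise almost disjoint. Let $R=Y\setminus\bigcup_nV_n$. By Lemma
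\ref{basic}(4), $\Phi^{-1}(R)$ is countable. It is therefore trivial,
and so $R$ is countable. By adding at most one point of $R$ to each
$V_n\setminus\bigcup_{m<n}V_m$ we obtain a partition of $Y$. In other
words, there is $g:Y\to\N$ such that $g^{-1}(n)=^*V_n$ for all $n$.

For countable $Z\subseteq X$, let
\[
G(Z)=\bigl\{\{h(x),g(f_Z(x))\}:
x\in Z\text{ and }h(x)\neq g(f_Z(x))\bigr\}.
\]
Fix $n\in\N$. By Lemma \ref{basic}(3), for almost all $x\in Z$ we have
$h(x)=n$ if and only if $g(f_Z(x))=n$. Thus only finitely many $x\in Z$
contribute a pair containing $n$. It follows that $n$ lies in only
finitely many members of $G(Z)$. It also follows that each pair is
contributed by only finitely many $x\in Z$. By Lemma \ref{basic}(2),
$G(Z)\subseteq^*G(Z')$ whenever $Z\subseteq Z'$.

Apply Lemma \ref{errors} to $h$ and $g$, with $\lambda=\aleph_0$, to
get sets $Z_\gamma$ $(\gamma<\omega_1)$. Almost every point of
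$Z_\gamma$ contributes a pair to $G(Z_\gamma)$, so $G(Z_\gamma)$ is
infinite. Define
\[
G_{\alpha,\beta}=G\Bigl(\,\bigcup_{\alpha\leq\gamma<\beta}Z_\gamma\Bigr).
\]
These sets are infinite and satisfy (S1) and (S2).

To check (S3), let $b\subseteq\N$ and put
$W=\Phi(h^{-1}[b])\sd g^{-1}[b]$. If $n\in b$, then $V_n$ is almost
contained in both $\Phi(h^{-1}[b])$ and $g^{-1}[b]$. If $n\notin b$, it
is almost disjoint from both. So $W$ is almost disjoint from every
$V_n$, and $\Phi^{-1}(W)$ is countable. Choose $\alpha$ so that
$\Phi^{-1}(W)$ misses $Z_\gamma$ for all $\gamma\geq\alpha$. Let
$\beta>\alpha$ and $Z=\bigcup_{\alpha\leq\gamma<\beta}Z_\gamma$. By
Lemma \ref{basic}(3), almost all $x\in Z$ satisfy
\[
h(x)\in b\iff f_Z(x)\in\Phi(h^{-1}[b])\iff g(f_Z(x))\in b.
\]
Hence $b$ splits only finitely many members of $G_{\alpha,\beta}$.
\end{proof}

The rest of the argument takes place on $\N$. Fix an unsplit system
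$\{G_{\alpha,\beta}:\alpha<\beta<\omega_1\}$. We want to select from it
a chain of matchings of length $\omega_1$. The danger is that at some
countable stage the integers already matched will meet almost all of
the later pairs. We avoid this by keeping the matched sets inside a
suitable $P$-ideal. Recall that an ideal $\mathcal J$ is a $P$-ideal if
any countably many members of $\mathcal J$ are almost contained in a
single member of $\mathcal J$.

\begin{lemma}\label{ideal}
There is a $P$-ideal $\mathcal J$ on $\N$ with the following property.
For all $a\in\mathcal J$ and $\alpha<\omega_1$, there are
$\beta>\alpha$ and an infinite matching $M\subseteq G_{\alpha,\beta}$
such that $\bigcup M$ belongs to $\mathcal J$ and is disjoint from $a$.
\end{lemma}

\begin{proof}
Call $c\subseteq\N$ \emph{small} if there is an $\alpha$ such that, for
every $\beta>\alpha$, only finitely many members of $G_{\alpha,\beta}$
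meet $c$. Otherwise call $c$ \emph{large}. By (S2), an ordinal which
witnesses smallness can be increased at will. So the small sets form an
ideal, and $\N$ is large. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $c$ is large and $\alpha<\omega_1$, then for all
sufficiently large $\beta<\omega_1$ there is an infinite matching
$M\subseteq G_{\alpha,\beta}$ with $\bigcup M\subseteq c$.
\end{itemize}
Indeed, take $\alpha'\geq\alpha$ which works for $c$ in (S3). For some
$\beta'>\alpha'$, infinitely many members of $G_{\alpha',\beta'}$ meet
$c$, and almost all of these are contained in $c$. For each
$\beta\geq\beta'$, almost all of them belong to $G_{\alpha,\beta}$. By
(S1), we can choose an infinite matching among them.

For any sequence $\vec c=\langle c_n:n\in\N\rangle$ of subsets of $\N$,
let $\vec c^{\,\perp}$ be the ideal of sets almost disjoint from every
$c_n$. This is a $P$-ideal: given members $a_j$ $(j\in\N)$, the set
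$\bigcup_j(a_j\setminus\bigcup_{n<j}c_n)$ is a member which almost
contains each $a_j$. There are three cases.

\smallskip
\noindent\emph{Case 1: there are pairwise disjoint large sets $c_n$
$(n\in\N)$.} Let $\mathcal J=\vec c^{\,\perp}$. Given $a\in\mathcal J$
and $\alpha$, choose one $\beta$ which satisfies $(*)$ for every $c_n$.
Since $a\cap c_n$ is finite, there is a pair $e_n\in G_{\alpha,\beta}$
with $e_n\subseteq c_n\setminus a$. Take $M=\{e_n:n\in\N\}$.

\smallskip
\noindent\emph{Case 2: the small sets do not form a $P$-ideal.} Choose
small sets $c_n$ $(n\in\N)$ such that no small set almost contains all
of them, and again let $\mathcal J=\vec c^{\,\perp}$. Let
$a\in\mathcal J$ and $\alpha$ be given. The set $\N\setminus a$ almost
contains every $c_n$, so it is large. Choose $\alpha'\geq\alpha$ which
witnesses the smallness of every $c_n$. By $(*)$, there are
$\beta>\alpha'$ and an infinite matching $M'\subseteq G_{\alpha',\beta}$
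whose union misses $a$. The choice of $\alpha'$ gives
$\bigcup M'\in\mathcal J$. Take $M=M'\cap G_{\alpha,\beta}$, which is
infinite by (S2).

\smallskip
\noindent\emph{Case 3: neither of the above holds.} Let $\mathcal J$ be
the $P$-ideal of small sets. If every large set contained two disjoint
large sets, we would be in Case 1. So fix a large set $c$ which does
not. Given $a\in\mathcal J$ and $\alpha$, apply $(*)$ to the large set
$c\setminus a$, and divide the resulting matching into two infinite
parts. Their unions are disjoint subsets of $c$, so one of the unions
is small. Take the corresponding part as $M$.
\end{proof}

\begin{lemma}\label{tower}
There are matchings $M_\xi$ $(\xi<\omega_1)$ such that
\begin{enumerate}
\item $M_\xi\subseteq^*M_\eta$ whenever $\xi<\eta$, and each
$M_{\xi+1}\setminus M_\xi$ is infinite;
\item for each $b\subseteq\N$ there is a $\xi$ such that, for every
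$\eta>\xi$, the set $b$ splits only finitely many members of
$M_\eta\setminus M_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal J$ be as in Lemma \ref{ideal}. We construct matchings
satisfying (1), together with strictly increasing countable ordinals
$\alpha_\xi$, so that $a_\xi=\bigcup M_\xi$ belongs to $\mathcal J$ and
\begin{equation}\label{inside}
M_\eta\setminus M_\xi\subseteq^*G_{\alpha_\xi,\alpha_\eta}
\qquad\text{whenever }\xi<\eta.
\end{equation}
Since the $\alpha_\xi$ are cofinal in $\omega_1$, item (2) will then
follow from (S3).

Start with $M_0=\emptyset$ and $\alpha_0=0$. Given $M_\eta$ and
$\alpha_\eta$, apply Lemma \ref{ideal} to $a_\eta$ and $\alpha_\eta$ to
get $\beta$ and $M$. Put $M_{\eta+1}=M_\eta\cup M$ and
$\alpha_{\eta+1}=\beta$. Then \eqref{inside} is preserved, by (S2).

Let $\delta$ be a countable limit ordinal. Put
$\alpha_\delta=\sup_{\xi<\delta}\alpha_\xi$ and choose
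$\xi_0<\xi_1<\cdots$ cofinal in $\delta$. Take $a\in\mathcal J$ which
almost contains every $a_{\xi_n}$. Let $N_n$ consist of those
$e\in M_{\xi_n}$ such that $e\subseteq a$ and, for every $m<n$,
\begin{equation}\label{limit}
\text{if }e\notin M_{\xi_m},\text{ then }
e\cap a_{\xi_m}=\emptyset\text{ and }
e\in G_{\alpha_{\xi_m},\alpha_\delta}.
\end{equation}
We claim that $N_n$ is cofinite in $M_{\xi_n}$. Almost all members of
$M_{\xi_n}$ are contained in $a$. Fix $m<n$. A member of
$M_{\xi_n}\setminus M_{\xi_m}$ which meets $a_{\xi_m}$ must meet a
member of the finite set $M_{\xi_m}\setminus M_{\xi_n}$, because
$M_{\xi_n}$ is a matching. So there are only finitely many such
members. Finally,
$M_{\xi_n}\setminus M_{\xi_m}\subseteq^*G_{\alpha_{\xi_m},\alpha_\delta}$
by \eqref{inside} and (S2). This proves the claim.

Put $M_\delta=\bigcup_nN_n$. Suppose that $m<n$ and that $e'\in N_m$
and $e\in N_n$ are distinct. Either both belong to the matching
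$M_{\xi_m}$, or $e$ misses $a_{\xi_m}$ by \eqref{limit}. In each case
$e\cap e'=\emptyset$. Thus $M_\delta$ is a matching. Its union is
contained in $a$, and by the claim $M_\xi\subseteq^*M_\delta$ for all
$\xi<\delta$.

It remains to check \eqref{inside}. Fix $m$. For $n\leq m$ the set
$N_n\setminus M_{\xi_m}$ is finite, and for $n>m$ it is contained in
$G_{\alpha_{\xi_m},\alpha_\delta}$. Hence
$M_\delta\setminus M_{\xi_m}\subseteq^*G_{\alpha_{\xi_m},\alpha_\delta}$.
For an arbitrary $\xi<\delta$, take $m$ with $\xi<\xi_m$. Then, by
(S2),
\[
M_\delta\setminus M_\xi\subseteq
(M_\delta\setminus M_{\xi_m})\cup(M_{\xi_m}\setminus M_\xi)
\subseteq^*G_{\alpha_\xi,\alpha_\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tie}]
Since $X$ is not trivial, $2^{\aleph_0}$ is not good, by Lemma
\ref{good}(3). By Lemma \ref{power}, $\aleph_0$ is not good. So Lemma
\ref{system} gives an unsplit system, and we may fix matchings $M_\xi$
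as in Lemma \ref{tower}. Note that the two items of that lemma imply
the following.
\begin{itemize}
\item[$(\dagger)$] No single $b\subseteq\N$ splits almost all members
of $M_\xi$ for every $\xi$.
\end{itemize}

Let $a_\xi=\bigcup M_\xi$. Let $\sigma_\xi$ be the involution of $\N$
which exchanges the two elements of each pair in $M_\xi$ and fixes all
other integers. Suppose that $\xi<\eta$ and that $n$ is outside the
finite set $\bigcup(M_\xi\setminus M_\eta)$. If $n\in a_\xi$, then
$\sigma_\eta(n)=\sigma_\xi(n)$. If $n\notin a_\xi$, then
$\sigma_\xi(n)=n$, and either $\sigma_\eta(n)=n$ or
$\{n,\sigma_\eta(n)\}\in M_\eta\setminus M_\xi$. Consequently, if $\xi$
is chosen for $b$ as in Lemma \ref{tower}(2), then
\[
\sigma_\eta[b]=^*\sigma_\xi[b]\qquad\text{for all }\eta>\xi.
\]
Let $\Psi(b)$ be this eventual value, which is defined mod finite.

On any finitely many sets, $\Psi$ agrees with all sufficiently late
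$\sigma_\xi$. It follows that $\Psi$ defines a Boolean endomorphism of
$\pfin\N$ and that $\Psi(\Psi(b))=^*b$. So there is an
autohomeomorphism $F$ of $\Nstar$ such that $F[b^*]=\Psi(b)^*$ and
$F\circ F=\mathrm{id}$. For $\eta>\xi$, the functions $\sigma_\eta$ and
$\sigma_\xi$ almost agree on $a_\xi$. Hence $\sigma_\xi\res a_\xi$
induces $\Psi$ on $a_\xi$.

We now use the device from \cite{DS} of taking the smaller member of
each pair. Suppose that a function $s$ induces $\Psi$ on all of $\N$.
By Lemma \ref{basic}(2), applied to $\Psi$, we have
$s\res a_\xi=^*\sigma_\xi\res a_\xi$ for every $\xi$. Then the set
$\{n:n<s(n)\}$ splits almost all members of each $M_\xi$, contrary to
$(\dagger)$. Therefore $F$ is not trivial.

Finally, let $u_\xi=\{\min e:e\in M_\xi\}$ and
$v_\xi=\{\max e:e\in M_\xi\}$, and put
\[
A=\overline{\bigcup_{\xi<\omega_1}u_\xi^*},\qquad
B=\overline{\bigcup_{\xi<\omega_1}v_\xi^*}.
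\]
Since $F$ exchanges $u_\xi^*$ and $v_\xi^*$, it exchanges $A$ and $B$.
If $A$ and $B$ were disjoint, a clopen set would separate them,
contrary to $(\dagger)$. Every $u_\xi$ is almost disjoint from every
$v_\eta$. So $A\cap B$ misses the open set $U=\bigcup_\xi a_\xi^*$,
which is dense in $A\cup B$. Each ultrafilter $p\in\Nstar\setminus U$
is fixed by $F$, because for $b\in p$ and large $\xi$ the set $\Psi(b)$
almost contains $b\setminus a_\xi\in p$. Thus
$A\cap B\subseteq\fix(F)$. Conversely, a fixed point which lies in one
of $A,B$ lies in both.
\end{proof}

This completes the proof of Theorem \ref{main}. The first two lemmas of
this section also give a criterion which does not assume that $\omega$
is rigid.

\begin{corollary}\label{cover}
Suppose that the Cantor set is not the union of $\aleph_1$ closed sets
of measure zero. Then every countably trivial automorphism of
$\pfin{\omega_1}$ is trivial.
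\end{corollary}

\begin{proof}
Otherwise there is an unsplit system, as above. Choose an infinite
matching in each $G_{\alpha,\alpha+1}$. The sets $b$ which split only
finitely many members of a given infinite matching form a countable
union of closed null subsets of $\mathcal P(\N)$. By (S3), these
$\aleph_1$ many unions cover $\mathcal P(\N)$.
\end{proof}

The hypothesis follows from $\cov(\mathcal M)>\aleph_1$, which is the
case treated in \cite{LM}. It also follows from
$\cov(\mathcal N)>\aleph_1$.

\section{Proof of Theorem \ref{two}}

\begin{theorem}\label{size}
Suppose that $\Phi$ is countably trivial but not trivial. Then the
least size of a non-trivial subset of $X$ is either $\aleph_1$ or an
inaccessible cardinal.
\end{theorem}

The examples in \cite{SS18} and \cite{PZ} show that each alternative is
consistent. We need two more ways to see that a cardinal is good. In
both lemmas $\Phi$ is assumed to be countably trivial.

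\begin{lemma}\label{singular}
Let $\theta$ be $\aleph_0$ or an uncountable limit cardinal, and let
$\mu$ be its cofinality. Suppose that all cardinals below $\theta$ are
good and that all subsets of $X$ of size at most $\mu^+$ are trivial.
Then $\theta$ is good.
\end{lemma}

\begin{proof}
Let $h:X\to\theta$, and let $\langle\theta_i:i<\mu\rangle$ be
increasing and cofinal in $\theta$. The function
$h_i(x)=\min\{h(x),\theta_i\}$ has fewer than $\theta$ values, so it
has a transport $h_i'$. For $y\in Y$, let $g(y)=h_i'(y)$, where $i$ is
least with $h_i'(y)<\theta_i$. Let $g(y)=0$ if there is no such $i$.

Suppose that $h$ has no transport, and take $Z_\alpha$ and $f_\alpha$
$(\alpha<\mu^+)$ from Lemma \ref{errors}. The set
$T=\bigcup_\alpha Z_\alpha$ is trivial, so $h_i'\circ f_T=^*h_i\res T$
for each $i<\mu$. Hence all but at most $\mu$ points $x\in T$ satisfy
$h_i'(f_T(x))=h_i(x)$ for every $i$. At all these points
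$g(f_T(x))=h(x)$. But $f_T\res Z_\alpha=^*f_\alpha$, so each of the
$\mu^+$ disjoint sets $Z_\alpha$ contains a point where this equation
fails. This is a contradiction.
\end{proof}

\begin{lemma}\label{counting}
Let $\theta$ be an infinite cardinal with $\theta^{\aleph_0}=\theta$.
If all subsets of $X$ of size at most $\theta$ are trivial, then
$\theta$ is good.
\end{lemma}

\begin{proof}
Let $h:X\to\theta$, and put $V_i=\Phi(h^{-1}(i))$ for $i<\theta$. Let
$g(y)$ be the least $i$ with $y\in V_i$, or $0$ if there is none. By
Lemma \ref{basic}(4), the set $\Phi^{-1}(Y\setminus\bigcup_iV_i)$ has
size at most $\theta$. It is therefore trivial, and so
$|Y\setminus\bigcup_iV_i|\leq\theta$. For $C\subseteq\theta$, let
\[
W_C=\Phi(h^{-1}[C])\setminus g^{-1}[C].
\]
A point of $W_C$ either lies in no $V_i$, or lies in one of the finite
sets $V_i\cap\Phi(h^{-1}[C])$ with $i\notin C$. Hence
$|W_C|\leq\theta$.

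Suppose that $h$ has no transport, and take $Z_\alpha$ and $f_\alpha$
$(\alpha<\theta^+)$ from Lemma \ref{errors}. Enumerate $Z_\alpha$
without repetition as $\{x_{\alpha,n}:n\in\N\}$. Since
$\theta^{\aleph_0}=\theta$, we may pass to a subfamily of size
$\theta^+$ and assume that
\[
i_n=h(x_{\alpha,n})\qquad\text{and}\qquad
j_n=g(f_\alpha(x_{\alpha,n}))
\]
do not depend on $\alpha$. We have $i_n\neq j_n$ for all $n$. By Lemma
\ref{basic}(1), there is an infinite $D\subseteq\N$ such that
$C=\{i_n:n\in D\}$ is disjoint from $\{j_n:n\in D\}$. For each
$\alpha$, Lemma \ref{basic}(3) gives $f_\alpha(x_{\alpha,n})\in W_C$
for almost all $n\in D$. So the sets $f_\alpha[Z_\alpha]\cap W_C$ are
countably infinite. They are pairwise almost disjoint, and hence
distinct. This is impossible, because $W_C$ has at most
$\theta^{\aleph_0}=\theta$ countable subsets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
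Let $\nu$ be the least size of a non-trivial set, and assume that
$\nu>\aleph_1$. By Lemma \ref{good}(3), $\nu$ is not good. Let
$\theta\leq\nu$ be the least cardinal which is not good. It is infinite
by Lemma \ref{good}(1). It is uncountable by Lemma \ref{singular},
since sets of size $\aleph_1$ are trivial. By Lemma \ref{power}, it is
a strong limit.

If $\theta$ had cofinality $\mu<\theta$, then $\mu^+<\theta$ would be
good. All sets of size at most $\mu^+$ would then be trivial, and
$\theta$ would be good by Lemma \ref{singular}. So $\theta$ is
inaccessible, and in particular $\theta^{\aleph_0}=\theta$. Now Lemma
\ref{counting} shows that there is a non-trivial set of size at most
$\theta$. Thus $\nu=\theta$.
\end{proof}

We can now finish the proof of Theorem \ref{two}. Let $\kappa$ be the
least infinite cardinal which is not rigid, and assume that
$\kappa>\omega$. Let $\Phi$ be a non-trivial automorphism of
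$\pfin\kappa$. It is countably trivial by Corollary \ref{ctble}. Choose
a non-trivial $T\subseteq\kappa$ of least size $\nu$. If $\nu$ were
$\aleph_1$, then Theorem \ref{tie}, applied to the restriction of
$\Phi$ to $T$, would contradict the rigidity of $\omega$. So $\nu$ is
inaccessible by Theorem \ref{size}.

Write $T$ as an increasing union of infinite sets $T_\alpha$
$(\alpha<\nu)$, each of size less than $\nu$. These sets are trivial,
so $|\Phi(T_\alpha)|=|T_\alpha|$. Their sizes are cofinal in $\nu$, and
hence $|\Phi(T)|\geq\nu$. Let
$W=\Phi(T)\setminus\bigcup_\alpha\Phi(T_\alpha)$. Then $\Phi^{-1}(W)$
is almost contained in $T$ and almost disjoint from each $T_\alpha$.
Every countable subset of $T$ lies in some $T_\alpha$, so
$\Phi^{-1}(W)$ is finite, and so is $W$. Therefore $|\Phi(T)|=\nu$.
After identifying both $T$ and $\Phi(T)$ with $\nu$, we obtain a
non-trivial automorphism of $\pfin\nu$. By minimality $\kappa=\nu$, and
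so $\kappa$ is inaccessible. \qed

\section{Questions}

\begin{question}
Is it consistent with the failure of CH that $\pfin{\omega_1}$ has an
automorphism which is countably trivial but not trivial?
\end{question}

\begin{remark}
By Corollary \ref{cover}, such a model would satisfy
$\cov(\mathcal M)=\cov(\mathcal N)=\aleph_1$. By Theorem \ref{tie}, it
would contain a non-trivial involution of $\Nstar$.
\end{remark}

\begin{question}
Does the existence of an unsplit system imply that $\Nstar$ has a
tie-point? Does it imply that $\Nstar$ has a symmetric tie-point?
\end{question}

\begin{remark}
If the set $A\cap B$ in Theorem \ref{tie} is a single point, then that
point is a symmetric tie-point of the subspace $A\cup B$. Our
construction does not control the size of $A\cap B$, and it does not
arrange that $A\cup B$ is open.
\end{remark}

\begin{question}
If every autohomeomorphism of $\Nstar$ is trivial, must every
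automorphism of $\mathcal P(\omega_1)/[\omega_1]^{\leq\aleph_0}$ be
induced by a bijection between co-countable subsets of $\omega_1$?
\end{question}

\end{document}
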